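\documentclass{amsart}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\ph}{\varphi}
\newcommand{\oq}{\omega_{\rm q}}
\newcommand{\oqc}{\omega_{\rm qc}}
\newcommand{\oaq}{\omega_{\rm aq}}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Span}{span}

\title[Hermitian squares and magic rectangles]
{Hermitian squares and the quantum value\\of magic rectangle games}
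\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the $2\times n$ magic rectangle game has quantum value and almost
quantum value
$$\tfrac12\Big(1+\sqrt{1-\tfrac1n}\Big)$$
for every $n$. The formula for the almost quantum value was conjectured by
Adamson and Wallden in 2020. Both values had been determined only for $n\le3$,
and the result completes the list of quantum values of magic rectangle games.
The upper bound comes from an explicit sum of hermitian squares in noncommuting
variables. We also determine all cellwise winning probabilities of tensor
product strategies, and we show that the optimal strategy is unique and uses
$n-1$ EPR pairs.
\end{abstract}
\maketitle

\section{Introduction}

The magic square of Mermin \cite{mer} and Peres \cite{per} gives the best known
example of a game that entangled players can always win and classical players
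cannot \cite{ara}. In 2020, Adamson and Wallden \cite{aw} studied its
rectangular versions. Prescribe a sign for each row and each column of an
$m\times n$ table, so that the product of all $m+n$ signs is $-1$. Alice
receives a uniformly random row and Bob, independently, a uniformly random
column. Without communicating, each fills the line received with entries $\pm1$
having the prescribed product. They win if they agree in the common cell.

Adamson and Wallden showed that the game can be won with certainty if
$m,n\ge3$, and that entanglement does not help if $m=1$. As the roles of rows
and columns can be exchanged, this leaves the $2\times n$ games. Write $\oq(n)$
and $\oqc(n)$ for their values over tensor product and commuting operator
strategies. Write $\oaq(n)$ for the \emph{almost quantum} value \cite{ngha},
that is, the bound given by level $1+AB$ of the hierarchy of Navascu\'es,
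Pironio and Ac\'in \cite{npa}. Then
\begin{equation}\label{chain}
\oq(n)\le\oqc(n)\le\oaq(n).
\end{equation}
Numerical computations for small $n$ led to the following prediction
\cite[Eq.~(34) and Conjecture 17]{aw}.

\begin{conjecture}[Adamson, Wallden]\label{conj}
For all $n$, we have $\oaq(n)=\frac12\big(1+\sqrt{1-1/n}\big)$.
\end{conjecture}

The case $n=1$ is trivial. The $2\times2$ game is the CHSH game, for which the
formula is Tsirelson's bound \cite{tsi}. Playing CHSH in two columns and
deterministically in the others gives
$\oq(n)\ge1-\frac{2-\sqrt2}{2n}$, which is below the conjectured number for
$n\ge3$. Recently Essayag and Zabokritskiy \cite{ez} settled the case $n=3$.
They gave an exact sum of squares certificate, which proves Conjecture
\ref{conj} in this case, and established the quantum value and the rigidity of
the $2\times3$ game. To our knowledge, none of the three values in
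\eqref{chain} has been determined for any $n\ge4$. Our main result determines
all of them.

\begin{theorem}\label{main}
For every $n\ge1$,
$$\oq(n)=\oqc(n)=\oaq(n)=\frac12\Big(1+\sqrt{1-\frac1n}\Big).$$
In particular, Conjecture {\rm\ref{conj}} is true.
\end{theorem}

For the upper bound we treat the players' observables as noncommuting
variables and write the gap to the claimed value as a sum of hermitian squares.
Such an identity is valid in every dimension. Ours has two squares for each
nonempty proper set of columns, and two more. The sets are the vertices of a
cube, and the squares are weighted so that the unwanted terms cancel along its
edges. No computer calculation is involved.

The next result goes beyond the uniform distribution of questions. For $n=2$
it is the description of the CHSH correlators due to Tsirelson, Landau and
Masanes \cite{tsi2,lan,mas}. Put $[n]:=\{1,\dots,n\}$.

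\begin{theorem}\label{region}
Let $n\ge2$ and $\alpha_j,\beta_j\in[0,\pi]$ for $j\in[n]$. There is a tensor
product strategy winning in the cells $(1,j)$ and $(2,j)$ with probabilities
$\cos^2(\alpha_j/2)$ and $\cos^2(\beta_j/2)$, for all $j$, if and only if
\begin{equation}\label{tlm}
\sum_{j\notin J}\cos(\alpha_j+\beta_j)-\sum_{j\in J}\cos(\alpha_j-\beta_j)\le n-2
\end{equation}
for every $J\subseteq[n]$ of even cardinality.
\end{theorem}

Finally, the game is rigid for every $n$. The canonical strategy in the
following statement is given in Definition \ref{canon}. Its state consists of
$n-1$ EPR pairs.

\begin{theorem}\label{rigid}
Let $n\ge2$. In every optimal tensor product strategy, the local supports of
the state are invariant under the players' observables. On these supports, the
strategy is, up to local unitaries, the canonical strategy tensored with an
auxiliary state on which the observables act trivially.
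\end{theorem}

In Section \ref{g2p} we translate the game into algebra. Section \ref{o2s}
builds strategies from orthogonal matrices and gives the lower bound in Theorem
\ref{main}. The certificate for the upper bound is motivated and stated in
Section \ref{outline}, and verified in Section \ref{proof}. Section
\ref{conclude} lists the values of all magic rectangle games and discusses
related constructions. Theorems \ref{region} and \ref{rigid} are proved in
Appendices \ref{appA} and \ref{appB}.

\section{From games to polynomials}\label{g2p}

We call $x\in\{\pm1\}^n$ \emph{even} if $x_1\cdots x_n=1$, and \emph{odd}
otherwise.

\begin{remark}
The prescribed signs can be normalized. Let both players multiply their entry in
the cell $(2,j)$ by the sign of column $j$. All columns now have sign $+1$, and
the two rows have opposite signs. Negating the first column if necessary, we
may assume that the first row is even and the second is odd. Bob then answers
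with a single sign, which he writes in both cells of his column. These changes
do not affect the winning probability in any cell.
\end{remark}

An \emph{involution} is an element $a$ of a $*$-algebra with $a^*=a$ and
$a^2=1$. We write $\{a,b\}:=ab+ba$.

\begin{definition}
Let $\cA_n$ be the unital complex $*$-algebra generated by involutions
$X_j,Y_j,B_j$ ($j\in[n]$), subject to the relations
\begin{gather*}
X_jX_k=X_kX_j,\qquad Y_jY_k=Y_kY_j,\qquad
X_1\cdots X_n=1,\qquad Y_1\cdots Y_n=-1,\\
B_jX_k=X_kB_j,\qquad B_jY_k=Y_kB_j\qquad(j,k\in[n]).
\end{gather*}
For $S\subseteq[n]$ put $X_S:=\prod_{j\in S}X_j$ and $Y_S:=\prod_{j\in S}Y_j$.
Finally, let
$$U:=\sum_{j=1}^nX_jB_j,\qquad W:=\sum_{j=1}^nY_jB_j.$$
\end{definition}

The projections belonging to the answers of Alice are
\begin{equation}\label{proj}
P_x:=\prod_j\frac{1+x_jX_j}2\quad(x\text{ even}),\qquad
Q_y:=\prod_j\frac{1+y_jY_j}2\quad(y\text{ odd}),
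\end{equation}
and those of Bob are $(1\pm B_j)/2$. Conversely, $X_S$ is a linear combination
of the $P_x$, and $Y_S$ is one of the $Q_y$.

A \emph{commuting operator strategy} is a $*$-representation of $\cA_n$ on a
Hilbert space together with a unit vector $\psi$. It is a \emph{tensor product
strategy} if the space is $H_A\otimes H_B$, with $X_j,Y_j$ acting on $H_A$ and
$B_j$ on $H_B$. The dimensions are arbitrary. Let
$\ph(a):=\langle\psi,a\psi\rangle$. The players win in the cell $(1,j)$ with
probability $(1+\ph(X_jB_j))/2$, and likewise in the second row. Hence their
winning probability is
\begin{equation}\label{win}
\frac12+\frac1{4n}\,\ph(U+W).
\end{equation}

Level $1+AB$ uses the span of $1$, the projections of either player, and the
products of a projection of Alice with one of Bob. In our notation this span is
$$V:=\Span\{X_S,\ Y_S,\ X_SB_j,\ Y_SB_j\mid S\subseteq[n],\ j\in[n]\}.$$

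\begin{definition}
The almost quantum value $\oaq(n)$ is the supremum of \eqref{win} over all
linear functionals $\ph$ on $\Span\{p^*q\mid p,q\in V\}$ with $\ph(1)=1$ and
$\ph(p^*p)\ge0$ for all $p\in V$.
\end{definition}

Every strategy yields such a functional, which gives \eqref{chain}. Upper
bounds are obtained from the following immediate consequence of the definition.
It is the easy half of the duality used in \cite{npa,dltw}.

\begin{proposition}\label{easy}
Let $r\in\R$. If $r-U-W$ is a nonnegative linear combination of hermitian
squares $p^*p$ with $p\in V$, then $\oaq(n)\le\frac12+\frac r{4n}$.
\end{proposition}

\begin{example}\label{chsh}
For $n=1$ we have $X_1=1$ and $Y_1=-1$. Thus $U+W=0$, and all three values
equal $\frac12$. For $n=2$ we have $X_2=X_1$ and $Y_2=-Y_1$, so
$$U+W=X_1(B_1+B_2)+Y_1(B_1-B_2)$$
is the CHSH polynomial. Since $U^2+W^2=4$, we get the familiar certificate
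$$2\sqrt2\,\big(2\sqrt2-U-W\big)=(\sqrt2-U)^2+(\sqrt2-W)^2.$$
\end{example}

From now on we assume $n\ge2$ and set
$$c:=\sqrt{1-1/n},\qquad\la:=nc=\sqrt{n(n-1)}.$$

\section{From orthogonal matrices to strategies}\label{o2s}

The following construction is a variant of Tsirelson's use of Clifford algebras
\cite{tsi2}. The parity constraints of the game become a condition on a
determinant. Let $e_1,\dots,e_n$ be the standard basis of $\R^n$.

\begin{proposition}\label{cliff}
Let $O$ be a real orthogonal $n\times n$ matrix with $\det O=-1$, and let
$b_1,\dots,b_n\in\R^n$ have norm at most $1$. Then there is a finite-dimensional
tensor product strategy with
$$\ph(X_jB_j)=\langle e_j,b_j\rangle,\qquad\ph(Y_jB_j)=\langle Oe_j,b_j\rangle
\qquad(j\in[n]).$$
\end{proposition}

\begin{proof}
Choose pairwise anticommuting involutions
$\gamma_1,\dots,\gamma_n,\delta_1,\dots,\delta_n$ on $\C^{2^n}$. For $v\in\R^n$
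put $\gamma(v):=\sum_kv_k\gamma_k$, so that
$\{\gamma(v),\gamma(w)\}=2\langle v,w\rangle$. Define the hermitian matrices
\begin{equation}\label{XYM}
X_j:=i\gamma_j\delta_j,\qquad Y_j:=i\gamma(Oe_j)\delta_j,\qquad
M_j:=i\gamma(b_j)\delta_j.
\end{equation}
The $X_j$ are commuting involutions. So are the $Y_j$, because the vectors
$Oe_j$ are orthonormal. From
$\gamma(Oe_1)\cdots\gamma(Oe_n)=(\det O)\,\gamma_1\cdots\gamma_n$ we obtain
$$Y_1\cdots Y_n=-X_1\cdots X_n.$$

The involution $X_1\cdots X_n$ is a scalar multiple of the product of all $2n$
generators, so it anticommutes with each of them. Its $+1$-eigenspace $\cH$
therefore has dimension $N:=2^{n-1}$ and is invariant under the matrices
\eqref{XYM}. Restricted to $\cH$, the $X_j$ and $Y_j$ satisfy the relations of
$\cA_n$. Moreover,
\begin{equation}\label{anti}
M_j^2=\|b_j\|^2,\qquad\{X_j,M_j\}=2\langle e_j,b_j\rangle,\qquad
\{Y_j,M_j\}=2\langle Oe_j,b_j\rangle.
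\end{equation}

Give Bob the conjugate space $\overline{\cH}$, and let
$\Phi:=N^{-1/2}\sum_k\xi_k\otimes\overline{\xi_k}$ for an orthonormal basis
$(\xi_k)$ of $\cH$. For hermitian $A,C$ on $\cH$ we have
$\langle\Phi,(A\otimes\overline C)\Phi\rangle=\tr(AC)/N$. If all $b_j$ are unit
vectors, take $\psi:=\Phi$ and $B_j:=\overline{M_j}$. The claim then follows from
\eqref{anti}. In general, give Bob an additional qubit in the $+1$-eigenstate
of the Pauli matrix $\sigma_z$, and use the involutions
$$B_j:=\overline{M_j}\otimes\sigma_z+\sqrt{1-\|b_j\|^2}\;1\otimes\sigma_x.\qedhere$$
\end{proof}

\begin{definition}\label{canon}
Let $u:=n^{-1/2}(1,\dots,1)^t$ and let $O:=1-2uu^t$ be the reflection along
$u$. Since $\langle e_j,Oe_j\rangle=1-2/n$, the vectors
$b_j:=(e_j+Oe_j)/(2c)$ have norm $1$. The resulting strategy on
$\cH\otimes\overline\cH$, with state $\Phi$ and
$$B_j=\overline{M_j},\qquad M_j=\frac{X_j+Y_j}{2c},$$
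is called the \emph{canonical strategy}.
\end{definition}

The canonical strategy has $\ph(X_jB_j)=\ph(Y_jB_j)=c$ for all $j$. By
\eqref{win},
\begin{equation}\label{lower}
\oq(n)\ge\frac{1+c}2.
\end{equation}

We record another description of Alice's observables. The involution
$T:=\gamma(u)$ satisfies $T\gamma(v)T=-\gamma(Ov)$ and $T\delta_jT=-\delta_j$.
Hence, on $\C^{2^n}$,
\begin{equation}\label{TXT}
Y_j=TX_jT.
\end{equation}

\section{Outline of the proof}\label{outline}

By \eqref{chain}, \eqref{lower} and Proposition \ref{easy}, it remains to write
$2\la-U-W$ as a sum of hermitian squares of elements of $V$. Each of these
elements has to annihilate the state $\Phi$ of the canonical strategy. We first
explain how this suggests the squares. The verification in Section \ref{proof}
does not depend on this discussion.

Conjugation by $X_S$ changes the sign of $\gamma_j$ exactly when $j\in S$. In
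the canonical strategy, \eqref{TXT} therefore gives
$$X_SY_S=1-\frac2{\sqrt n}\sum_{j\in S}\gamma_jT=1+\sum_{j\in S}(X_jY_j-1).$$
Also $(X_j+Y_j)\Phi=2cB_j\Phi$. With $s:=|S|$, it follows that
$$r_S:=Y_S-X_S\Big(2c\sum_{j\in S}X_jB_j-2s+1\Big)\in V$$
annihilates $\Phi$. Taking $S=[n]$ shows that $\la-U$ does too. We use the
combination $\la r_S-(2s-1)X_S(\la-U)$, in which the term $X_S$ drops out, and
its mirror image under the exchange of $X$ and $Y$.

Here is the resulting certificate. Call $S\subseteq[n]$ \emph{proper} if
$1\le|S|\le n-1$. For a proper set $S$ with $s=|S|$, put
$$a_j(S):=\begin{cases}2(n-s)-1&\text{if }j\in S,\\1-2s&\text{if }j\notin S,\end{cases}$$
and, writing $S\sd j$ for the symmetric difference of $S$ and $\{j\}$,
$$p_S:=\la Y_S-\sum_{j=1}^na_j(S)\,X_{S\sd j}B_j,\qquad
  q_S:=\la X_S-\sum_{j=1}^na_j(S)\,Y_{S\sd j}B_j.$$
These are elements of $V$. Define positive rational weights
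$\ka_1,\dots,\ka_{n-1}$ by the conditions
\begin{equation}\label{weights}
(2t-1)\ka_t=(2n-2t-3)\ka_{t+1}\quad(1\le t\le n-2),\qquad
\sum_{s=1}^{n-1}\binom{n-2}{s-1}\ka_s=1.
\end{equation}
Thus $\ka_s$ is proportional to $(2s-3)!!\,(2n-2s-3)!!$, where $(-1)!!=1$. In
particular $\ka_s=\ka_{n-s}$. Finally, put
$$\mu:=(2n-3)\ka_1=(2n-3)\ka_{n-1},\qquad\theta:=4(n-1)-2\mu.$$

\begin{theorem}\label{cert}
We have $\theta>0$, and in $\cA_n$
\begin{equation}\label{sos}
\begin{split}
8(n-1)\la\,(2\la-U-W)={}&\sum_{S\ \rm proper}\ka_{|S|}\,\big(p_S^*p_S+q_S^*q_S\big)\\
&+\theta\,\big((\la-U)^2+(\la-W)^2\big).
\end{split}
\end{equation}
\end{theorem}

\begin{example}
For $n=3$ we have $\ka_1=\ka_2=\frac12$ and $\theta=5$. If
$\{j,k,l\}=\{1,2,3\}$, then
\begin{align*}
p_j:=p_{\{j\}}=-p_{\{k,l\}}&=\sqrt6\,Y_j-3B_j+X_lB_k+X_kB_l,\\
q_j:=q_{\{j\}}=q_{\{k,l\}}&=\sqrt6\,X_j-3B_j-Y_lB_k-Y_kB_l.
\end{align*}
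Expanding gives
$$\sum_{j=1}^3(p_j^*p_j+q_j^*q_j)=132-6\sqrt6\,(U+W)-5(U^2+W^2).$$
After adding $5(\sqrt6-U)^2+5(\sqrt6-W)^2$ we are left with
$16\sqrt6\,(2\sqrt6-U-W)$. This recovers the bound $U+W\le2\sqrt6$ of
\cite{ez}.
\end{example}

\section{Proof of Theorem {\rm\ref{main}}}\label{proof}

In this section, $\sum_S$ denotes summation over all proper sets, and $s=|S|$.
For $0\le t\le n-1$ define
\begin{equation}\label{edge}
m_t:=\begin{cases}(2t-1)\ka_t&\text{if }t\ge1,\\
(2n-2t-3)\ka_{t+1}&\text{if }t\le n-2.\end{cases}
\end{equation}
By \eqref{weights}, the two formulas agree where both apply. Note that
$m_0=m_{n-1}=\mu$. We need two lemmas on the weights.

\begin{lemma}\label{sums}
We have
$$\sum_S\ka_s\,s(n-s)=n(n-1),\qquad\sum_S\ka_s=2\mu,\qquad\theta>0.$$
\end{lemma}

\begin{proof}
The first equation follows from
$\binom ns s(n-s)=n(n-1)\binom{n-2}{s-1}$ and \eqref{weights}.

For the second, let $h_t:=(n-1-2t)\binom{n-1}tm_t$. Fix $1\le s\le n-1$ and put
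$s':=n-s$. By \eqref{edge}, $m_{s-1}=(2s'-1)\ka_s$ and $m_s=(2s-1)\ka_s$. Hence
\begin{align*}
h_{s-1}-h_s
&=\binom ns\frac{\ka_s}n\Big((s'-s+1)\,s\,(2s'-1)-(s'-s-1)\,s'\,(2s-1)\Big)\\
&=\binom ns\frac{\ka_s}n\Big((s'-s)^2+4ss'-n\Big)
=(n-1)\binom ns\ka_s.
\end{align*}
Summing over $s$ gives $(n-1)\sum_S\ka_s=h_0-h_{n-1}=2(n-1)\mu$.

Finally, $s(n-s)\ge n-1$ for proper sets. The two equations thus imply
$2\mu\le n$, and $n<4(n-1)$.
\end{proof}

\begin{lemma}\label{gram}
For $j,k\in[n]$,
$$\sum_S\ka_s\,a_j(S)\,a_k(S)=
\begin{cases}4(n-1)^2-\theta&\text{if }j=k,\\-\theta&\text{if }j\ne k.\end{cases}$$
\end{lemma}

\begin{proof}
By permutation symmetry, the sum depends only on whether $j=k$. Denote its two
values by $D$ (for $j=k$) and $D'$. The definition of $a_j(S)$ gives
$$\sum_ja_j(S)=n-2s,\qquad\sum_ja_j(S)^2=4(n-2)\,s(n-s)+n,$$
and therefore
$$\sum_{j\ne k}a_j(S)a_k(S)=(n-1)\big(n-4s(n-s)\big).$$
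Multiply the last two equations by $\ka_s$, sum over $S$, and use Lemma
\ref{sums}. This yields $D=4(n-1)(n-2)+2\mu$ and $D'=2\mu-4(n-1)$, as claimed.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{cert}}]
For $j\in[n]$ and $I\subseteq[n]\setminus\{j\}$ put
$$C_{I,j}:=\big(\{Y_{I\cup\{j\}},X_I\}+\{X_{I\cup\{j\}},Y_I\}\big)B_j.$$
One can think of $(I,j)$ as the edge of the cube joining $I$ and $I\cup\{j\}$.
Since $X_{S\sd j}X_{S\sd k}=X_jX_k$, and likewise for $Y$, we have
\begin{equation}\label{expand}
\begin{split}
p_S^*p_S+q_S^*q_S={}&2\la^2-\la\sum_ja_j(S)\,C_{S\setminus\{j\},j}\\
&+\sum_{j,k}a_j(S)a_k(S)\,(X_jX_k+Y_jY_k)B_jB_k.
\end{split}
\end{equation}
We multiply by $\ka_s$, sum over the proper sets, and treat the three terms in
turn.

By Lemma \ref{sums}, the first term contributes $4\mu\la^2$.

For the second term, fix an edge $(I,j)$ and let $t:=|I|$. The element
$C_{I,j}$ arises only from $S=I\cup\{j\}$ and from $S=I$. The first set is
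proper when $t\le n-2$, and then contributes $-\la m_tC_{I,j}$. The second is
proper when $t\ge1$, and then contributes $+\la m_tC_{I,j}$. So everything
cancels except for the edges with $t=0$ or $t=n-1$. We have
$$C_{\emptyset,j}=2(X_j+Y_j)B_j,\qquad C_{[n]\setminus\{j\},j}=-2(X_j+Y_j)B_j.$$
The second equation is where the parity constraints enter: $X_{[n]}=1$ and
$Y_{[n]}=-1$, whence $X_{[n]\setminus\{j\}}=X_j$ and
$Y_{[n]\setminus\{j\}}=-Y_j$. Since $m_0=m_{n-1}=\mu$, the second term of
\eqref{expand} contributes $-4\la\mu\,(U+W)$.

For the third term, note that
$$\sum_{j,k}(X_jX_k+Y_jY_k)B_jB_k=U^2+W^2,$$
and that each summand with $j=k$ equals $2$. By Lemma \ref{gram}, the
contribution is $-\theta(U^2+W^2)+8n(n-1)^2$.

As $n(n-1)=\la^2$, we have shown that
$$\sum_S\ka_s(p_S^*p_S+q_S^*q_S)
=\big(4\mu+8(n-1)\big)\la^2-4\mu\la\,(U+W)-\theta\,(U^2+W^2).$$
Now add
$$\theta\big((\la-U)^2+(\la-W)^2\big)=2\theta\la^2-2\theta\la\,(U+W)+\theta\,(U^2+W^2).$$
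Because $4\mu+2\theta=8(n-1)$, the result is
$16(n-1)\la^2-8(n-1)\la\,(U+W)$. This proves \eqref{sos}, and $\theta>0$ is part
of Lemma \ref{sums}.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{main}}]
The case $n=1$ is in Example \ref{chsh}. For $n\ge2$, all weights in
\eqref{sos} are positive, and $p_S$, $q_S$, $\la-U$, $\la-W$ belong to $V$. The
last two elements are hermitian. Proposition \ref{easy} gives
$$\oaq(n)\le\frac12+\frac{2\la}{4n}=\frac{1+c}2.$$
Together with \eqref{chain} and \eqref{lower}, this proves the theorem.
\end{proof}

\section{Concluding remarks}\label{conclude}

\subsection{The values of all magic rectangle games}

The table lists the quantum values of the $m\times n$ games with $m\le n$. The
classical value is $1-\frac1{mn}$ in every case \cite{aw}.

\medskip
\begin{center}
\renewcommand\arraystretch{1.4}
\begin{tabular}{c|c|l}
size & quantum value & reference\\ \hline
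$1\times n$ & $1-\frac1n$ & \cite{aw}\\
$2\times2$ & $\frac12+\frac{\sqrt2}4$ & \cite{tsi,aw}\\
$2\times3$ & $\frac12+\frac{\sqrt6}6$ & \cite{ez}\\
$2\times n$, $n\ge4$ & $\frac12\big(1+\sqrt{1-1/n}\big)$ & Theorem \ref{main}\\
$m,n\ge3$ & $1$ & \cite{aw}
\end{tabular}
\end{center}
\medskip

For large $n$, optimal entangled players thus lose the $2\times n$ game about
half as often as optimal classical players. By Theorem \ref{rigid}, the optimum
requires local dimension at least $2^{n-1}$, although Alice has only two
questions and Bob only $n$ questions with binary answers.

We have not quantified the rigidity for nearly optimal strategies. Nor do we
know whether the inequalities \eqref{tlm} hold for all almost quantum
correlations.

\subsection{Relation to signed cubes and random access codes}

In a joint eigenbasis of the $X_j$ on $\C^{2^n}$, with suitable phases, the
matrix $\sqrt n\,T=\gamma_1+\dots+\gamma_n$ is the signed adjacency matrix of
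the cube from Huang's proof of the sensitivity conjecture \cite{hua}. The same
matrix underlies Suzuki's random access code \cite{suz}, which stores $n$ bits
in $n-1$ qubits with success probability $(1+c)/2$. The canonical strategy can
be regarded as an entangled version of such a code, with one basis of code
words for each parity. The matching upper bound for the game does not follow
from these constructions.

\appendix

\section{Cellwise winning probabilities}\label{appA}

Let $\Pi_n\subseteq\R^n$ be the convex hull of the odd sign vectors. We use two
classical facts about this polytope.

\begin{theorem}[Horn \cite{horn}, Jeroslow \cite{jer}]\label{horn}
For $t\in[-1,1]^n$, the following are equivalent:
\begin{enumerate}
\item[\rm(i)] $t\in\Pi_n$;
\item[\rm(ii)] $t$ is the diagonal of a real orthogonal matrix with determinant $-1$;
\item[\rm(iii)] $\langle v,t\rangle\le n-2$ for every even $v\in\{\pm1\}^n$.
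\end{enumerate}
\end{theorem}

The usual statement concerns even vectors and rotation matrices. The version
above follows by changing the sign of one coordinate.

Fix a tensor product strategy. We associate to it a point of $\Pi_n$, using a
bilinear form that also appears in the rounding of almost synchronous
correlations \cite{vid} and in quantum optimal transport \cite{dt}. Take a
Schmidt decomposition $\psi=\sum_k\sigma_k\,\xi_k\otimes\eta_k$ with all
$\sigma_k>0$. The \emph{local supports} $H_A^0$ and $H_B^0$ are the closed spans
of the $\xi_k$ and of the $\eta_k$. Let $R$ be the positive operator on $H_A$
with $R\xi_k=\sigma_k\xi_k$ that vanishes on $(H_A^0)^\perp$. Then
$\tr R^2=1$. For bounded hermitian operators $A,C$ on $H_A$, put
$$(A,C):=\tr(RARC)=\tr\big((R^{1/2}AR^{1/2})(R^{1/2}CR^{1/2})\big).$$
This is a positive semidefinite real symmetric bilinear form. We write
$|A|_R:=(A,A)^{1/2}$. If $A,C\ge0$, then $(A,C)\ge0$. If $A$ is a contraction,
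then
\begin{equation}\label{norm}
|A|_R^2=\tr(R^2A^2)-\tfrac12\|RA-AR\|_{\rm HS}^2\le1.
\end{equation}

Define hermitian contractions $B_j'$ on $H_A$ by
$\langle\xi_k,B_j'\xi_l\rangle:=\langle\eta_l,B_j\eta_k\rangle$ and $B_j':=0$ on
$(H_A^0)^\perp$. Expanding $\psi$ shows that
\begin{equation}\label{transfer}
\ph(X_jB_j)=(X_j,B_j'),\qquad\ph(Y_jB_j)=(Y_j,B_j').
\end{equation}

\begin{lemma}\label{coupling}
The numbers $\nu(x,y):=(P_x,Q_y)$, for $x$ even and $y$ odd, form a probability
distribution. The vector $t$ with entries $t_j:=(X_j,Y_j)$ lies in $\Pi_n$.
Moreover, $\sum_jt_j\le n-2$, with equality if and only if $\nu$ is supported
on pairs that differ in exactly one coordinate.
\end{lemma}

\begin{proof}
The projections \eqref{proj} are positive, and $\sum_xP_x=\sum_yQ_y=1$. Since
$(1,1)=1$, the first claim follows. We have
$t_j=\sum_{x,y}\nu(x,y)\,x_jy_j$, and each vector $(x_jy_j)_{j}$ is odd. The
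coordinate sum of an odd vector is at most $n-2$, with equality exactly when it
has a single entry $-1$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{region}}]
The prescribed winning probabilities mean that
$\ph(X_jB_j)=\cos\alpha_j$ and $\ph(Y_jB_j)=\cos\beta_j$. The matrix
$$G_j(t):=\begin{bmatrix}1&t_j&\cos\alpha_j\\t_j&1&\cos\beta_j\\
\cos\alpha_j&\cos\beta_j&1\end{bmatrix}$$
is positive semidefinite if and only if
$|t_j-\cos\alpha_j\cos\beta_j|\le\sin\alpha_j\sin\beta_j$. So all $G_j(t)$ are
positive semidefinite if and only if $t$ lies in the box
$$K:=\prod_{j=1}^n\big[\cos(\alpha_j+\beta_j),\,\cos(\alpha_j-\beta_j)\big]
\subseteq[-1,1]^n.$$

We claim that a strategy as in the theorem exists if and only if $K$ meets
$\Pi_n$. Given a strategy, take $t\in\Pi_n$ from Lemma \ref{coupling}. By
\eqref{norm} and \eqref{transfer}, $G_j(t)$ is the Gram matrix of
$X_j,Y_j,B_j'$ plus a nonnegative diagonal matrix. Hence $t\in K$.

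Conversely, let $t\in K\cap\Pi_n$. By Theorem \ref{horn}, $t$ is the diagonal
of an orthogonal matrix $O$ with $\det O=-1$. Realize $G_j(t)$ as the Gram
matrix of three unit vectors, and project the third onto the span of the first
two. There is an isometry from this span into $\R^n$ that sends the first two
vectors to $e_j$ and $Oe_j$. We obtain $b_j\in\R^n$ of norm at most $1$ with
$\langle e_j,b_j\rangle=\cos\alpha_j$ and
$\langle Oe_j,b_j\rangle=\cos\beta_j$. Proposition \ref{cliff} now proves the
claim.

By Theorem \ref{horn}, the complement of $\Pi_n$ in the cube is the union of
the relatively open sets
$$\Omega_v:=\{t\in[-1,1]^n\mid\langle v,t\rangle>n-2\}\qquad(v\text{ even}).$$
They are pairwise disjoint. Indeed, distinct even vectors $v,v'$ differ in at
least two places, so $\langle v+v',t\rangle\le2(n-2)$ on the cube. As $K$ is
connected, it misses $\Pi_n$ if and only if it lies in a single $\Omega_v$.
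Therefore $K$ meets $\Pi_n$ if and only if
$\min_{t\in K}\langle v,t\rangle\le n-2$ for every even $v$. With
$J=\{j\mid v_j=-1\}$, this is \eqref{tlm}.
\end{proof}

The same argument gives the value for every distribution of questions.

\begin{corollary}
If the cell $(i,j)$ is asked with probability $\pi_{ij}$, then the value of the
$2\times n$ game over tensor product strategies is
$$\frac12+\frac12\max\Big\{\sum_{j=1}^n
\sqrt{(\pi_{1j}+\pi_{2j})^2-4\pi_{1j}\pi_{2j}z_j}\ \Big|\ z_j\ge0,\ \sum_jz_j=1\Big\}.$$
\end{corollary}

\begin{proof}
Given a strategy, put $z_j:=(1-t_j)/2$ with $t$ from Lemma \ref{coupling}. Then
$z_j\ge0$ and $\sum_jz_j\ge1$. By \eqref{norm} and the Cauchy--Schwarz
inequality,
$$(\pi_{1j}X_j+\pi_{2j}Y_j,\,B_j')\le
\sqrt{(\pi_{1j}+\pi_{2j})^2-4\pi_{1j}\pi_{2j}z_j}.$$
Scaling $z$ down to coordinate sum $1$ does not decrease the right-hand side.
With \eqref{transfer}, this gives the upper bound. For the converse, let $z$ be
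a probability vector and $w:=(\sqrt{z_j})_j$. Apply Proposition \ref{cliff} to
$O:=1-2ww^t$ and to unit vectors $b_j$ in the directions of
$\pi_{1j}e_j+\pi_{2j}Oe_j$ (arbitrary where this vector is zero).
\end{proof}

\section{Proof of Theorem \ref{rigid}}\label{appB}

Consider an optimal tensor product strategy, and keep the notation of Appendix
\ref{appA}. By \eqref{norm}, \eqref{transfer}, Lemma \ref{coupling} and the
Cauchy--Schwarz inequality,
\begin{align*}
2\la=\sum_j(X_j+Y_j,B_j')&\le\sum_j|X_j+Y_j|_R\,|B_j'|_R\le\sum_j\sqrt{2+2t_j}\\
&\le\Big(n\sum_j(2+2t_j)\Big)^{1/2}\le2\la.
\end{align*}
Equality must hold throughout. Thus $\nu$ is supported on pairs that differ in
exactly one coordinate, and $t_j=1-2/n$ for all $j$. Since
$\sqrt{2+2t_j}=2c>0$, we also get
$$|X_j|_R=|Y_j|_R=|B_j'|_R=1,\qquad|X_j+Y_j-2cB_j'|_R=0.$$

By \eqref{norm}, $X_j$ and $Y_j$ commute with $R$, so they leave $H_A^0$
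invariant. Again by \eqref{norm}, $B_j'^{\,2}=1$ on $H_A^0$. The compression of
the involution $B_j$ to $H_B^0$ is therefore unitary, and $H_B^0$ is invariant
under $B_j$. We restrict everything to the local supports, where $R$ is
injective. There,
\begin{equation}\label{rel1}
X_j+Y_j=2cB_j',\qquad\text{and hence}\qquad\{X_j,Y_j\}=4c^2-2=2-\frac4n.
\end{equation}
As $R$ commutes with $P_x$ and $Q_y$, we have
$\nu(x,y)=\|P_xQ_yR\|_{\rm HS}^2$. Consequently
\begin{equation}\label{rel2}
P_xQ_y=0\quad\text{unless $x$ and $y$ differ in exactly one coordinate.}
\end{equation}

We now recover the Clifford generators. On $H_A^0\oplus H_A^0$ define the
involutions
$$Z_j:=\begin{bmatrix}X_j&0\\0&Y_j\end{bmatrix},\qquad
T:=\begin{bmatrix}0&1\\1&0\end{bmatrix}.$$
The joint spectral projections $E_z$ of the $Z_j$ are $P_z\oplus0$ for even $z$
and $0\oplus Q_z$ for odd $z$. By \eqref{rel2}, $E_zTE_{z'}=0$ unless $z$ and
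$z'$ differ in exactly one coordinate. So $T=T_1+\dots+T_n$, where $T_j$ is the
sum of the blocks $E_zTE_{z'}$ for which this coordinate is $j$. The operator
$T_j$ is hermitian, anticommutes with $Z_j$, and commutes with $Z_k$ for
$k\ne j$. It follows that
$$T_j=\frac{T-Z_jTZ_j}2=\frac12\begin{bmatrix}0&1-X_jY_j\\1-Y_jX_j&0\end{bmatrix},$$
and \eqref{rel1} gives $T_j^2=1/n$. For $j\ne k$, the part of $T^2=1$ that
changes exactly the coordinates $j$ and $k$ is $\{T_j,T_k\}$. Hence
$\{T_j,T_k\}=0$. Therefore
$$\gamma_j:=\sqrt n\,T_j,\qquad\delta_j:=-i\gamma_jZ_j\qquad(j\in[n])$$
are $2n$ pairwise anticommuting involutions, with $Z_j=i\gamma_j\delta_j$ and
$T=\gamma(u)$.

The complex Clifford algebra on $2n$ generators is the algebra of all
$2^n\times2^n$ matrices. So there are a Hilbert space $L$ and a unitary
identification $H_A^0\oplus H_A^0=\C^{2^n}\otimes L$ under which
$\gamma_j,\delta_j$ are the matrices of Section \ref{o2s} tensored with $1$. The
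first summand is the $+1$-eigenspace of $Z_1\cdots Z_n$, that is,
$H_A^0=\cH\otimes L$. On this summand, $Z_j$ acts as $X_j$ and $TZ_jT$ acts as
$Y_j$. By \eqref{XYM} and \eqref{TXT}, Alice's observables are thus the
canonical ones tensored with $1$. By \eqref{rel1}, $B_j'=M_j\otimes1$.

The operator $R\oplus R$ commutes with $T$ and all $Z_j$, hence with all
$\gamma_j$ and $\delta_j$. So $R=N^{-1/2}\,1\otimes R_0$ for a positive operator
$R_0$ on $L$ with $\tr R_0^2=1$. Finally, identify $H_B^0$ with
$\overline{H_A^0}=\overline\cH\otimes\overline L$ by
$\eta_k\mapsto\overline{\xi_k}$. Then $B_j$ becomes
$\overline{B_j'}=\overline{M_j}\otimes1$. Under the natural identification of
$H_A^0\otimes\overline{H_A^0}$ with the Hilbert--Schmidt operators on $H_A^0$,
the vector $\psi$ corresponds to $R$. Hence $\psi=\Phi\otimes\psi_0$, where
$\psi_0\in L\otimes\overline L$ is the unit vector corresponding to $R_0$. This
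proves Theorem \ref{rigid}.\qed

\end{document}
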